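\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mt}{M_{\rm tot}}

\title{Separation as reflection in a two species system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Masi and Ferrari studied independent random walks on $\Z$ of two colors, $a$ and $b$, in which Poisson clocks recolor the rightmost $a$ and the leftmost $b$. They showed that the system has a hydrodynamic limit, and that this limit agrees with any regular solution of a free boundary problem. We give a short, self-contained proof of both results. It rests on one variance estimate and one pointwise inequality for the heat potential, and it uses no couplings, barriers or tightness in path space.
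\end{abstract}

\section{Introduction}

Finitely many particles, each colored $a$ or $b$, perform independent symmetric random walks on $\Z$. One Poisson clock turns the rightmost $a$-particle into a $b$-particle, and a second one turns the leftmost $b$-particle into an $a$-particle. The clocks sort the colors and the walks mix them. The two effects are comparable when there are order $\eps^{-1}$ particles, the clocks have rate $\eps\kappa$, and space and time are measured in units $\eps^{-1}$ and $\eps^{-2}$. De Masi and Ferrari \cite{DF} introduced the model and proved that in this regime the densities of the two colors have a deterministic limit. They also identified the limit with the solution of a free boundary problem, for as long as a regular solution exists.

Our purpose is to prove these two theorems in a simpler way. Fix a point $r$ and consider the $a$-mass to its right and the $b$-mass to its left. The clocks give these two masses the same drift. The drift is never below $-\kappa$, and it equals $-\kappa$ whenever both masses are positive. Thus the smaller mass is reflected at zero, already for $\eps>0$. We show that any two approximate solutions of this reflection problem are close. Comparing two particle systems then gives the existence of the limit, and comparing a particle system with a regular solution identifies it.

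The proof in \cite{DF}, the only one we know for this model, uses the barrier method of \cite{DFP} and \cite{CDGP1}; see also the monograph \cite{CDGP2}. Several of our ingredients have appeared for related models. Passing to the cumulative mass turns the free boundary problem for branching Brownian motion with selection into an obstacle problem, \cite{BBP}, \cite{BBNP}. Atar \cite{A} describes the removal of an extreme particle by a complementarity condition. He treats one species with a prescribed source, and proves convergence by tightness and uniqueness, the latter through barriers. Atar, Mytnik and Wolansky \cite{AMW} derive uniqueness from the monotonicity of such a condition, for removal from the most populated site. The sign argument in Section \ref{sec:stab} is the classical one for reflected equations, see \cite{NP} and the a priori estimates in \cite{EKPPQ}. We combine it with the second moment formula of Kac, see \cite{FP}. Our contribution is to put the two species dynamics in this form and to apply the resulting inequality directly to the particles. No result of the papers just cited is assumed.

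\section{Model and Results}
\label{sec:model}

The model and the two theorems of this section are those of \cite{DF}.

\medskip
{\bf The initial condition.}
Let $\mathcal U$ be the set of pairs $(u,v)$ of continuous nonnegative functions on $\R$ with $\{u>0\}=(L,R)$ and $\{v>0\}=(D,E)$ for some $L<D<R<E$. Fix $(u,v)\in\mathcal U$ and put $\Mt=\int(u+v)$. For $\eps>0$ there are $M=\lfloor\eps^{-1}\Mt\rfloor$ particles. Their initial positions and colors $(x_i,\sigma_i)\in\Z\times\{a,b\}$ form independent pairs with law
\[
\PP[x_i=x,\ \sigma_i=a]=\frac{u(\eps x)}{Z_\eps},\qquad
\PP[x_i=x,\ \sigma_i=b]=\frac{v(\eps x)}{Z_\eps},
\]
where $Z_\eps$ is the normalizing constant.

\medskip
{\bf The time evolution.}
The positions $x_i(\cdot)$ are independent simple symmetric random walks with total jump rate $1$. Fix $\kappa>0$ and take two Poisson clocks of rate $\eps\kappa$, called right and left, independent of each other and of everything else. At a ring of the right clock the rightmost $a$-particle takes color $b$. At a ring of the left clock the leftmost $b$-particle takes color $a$. Ties go to the largest label, and a ring has no effect if the required color is absent.

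At macroscopic time $t$ the two species are described by the measures
\[
\mu^\eps_t=\eps\sum_{i:\,\sigma_i(\eps^{-2}t)=a}\delta_{y_i(t)},\qquad
\nu^\eps_t=\eps\sum_{i:\,\sigma_i(\eps^{-2}t)=b}\delta_{y_i(t)},\qquad
y_i(t)=\eps x_i(\eps^{-2}t).
\]
We write $\mu(\phi)=\int\phi\,d\mu$. We say that $\mu^\eps\to w$ weakly in probability if $\mu^\eps(\phi)\to\int\phi w$ in probability for every bounded continuous $\phi$. At time $0$ the means of these integrals converge by Riemann approximation and their variances are $O(\eps)$. Hence
\begin{equation}
\label{init}
(\mu^\eps_0,\nu^\eps_0)\to(u,v)\quad\text{weakly in probability.}
\end{equation}

\begin{thm}
\label{thm1}
There are nonnegative continuous functions $\bar u,\bar v$ on $\R\times[0,\infty)$, with initial values $u,v$, such that for every $t>0$
\[
(\mu^\eps_t,\nu^\eps_t)\to\big(\bar u(\cdot,t),\bar v(\cdot,t)\big)
\quad\text{weakly in probability as }\eps\to0.
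\]
\end{thm}

The original proof encloses the process between two auxiliary ones by a coupling. It then takes the hydrodynamic limits of the auxiliary processes and shows that they merge as a time step goes to zero. We replace these three steps by a deterministic inequality (Section \ref{sec:stab}) and an estimate at a single space-time point (Section \ref{sec:micro}). The theorem is deduced in Section \ref{sec:proof}.

The free boundary problem has unknowns $\hat u,\hat v,U,V$ and reads
\begin{equation}
\label{fbp}
\begin{aligned}
&\hat u_t=\tfrac12\hat u_{rr}+\kappa\delta_{V_t}\quad(r<U_t),
&&\hat u(U_t,t)=0, &&\tfrac12\hat u_r(U_t^-,t)=-\kappa,\\
&\hat v_t=\tfrac12\hat v_{rr}+\kappa\delta_{U_t}\quad(r>V_t),
&&\hat v(V_t,t)=0, &&\tfrac12\hat v_r(V_t^+,t)=\kappa,
\end{aligned}
\end{equation}
with initial values $u,v,R,D$. We set $\hat u=0$ for $r>U_t$ and $\hat v=0$ for $r<V_t$.

A solution on $[0,T]$ is \emph{regular} if $U,V\in C^1[0,T]$, $V_t<U_t$, the functions $\hat u,\hat v$ are nonnegative and continuous on $\R\times[0,T]$, and \eqref{fbp} holds classically for $0<t<T$. The last condition means that $\hat u,\hat v$ are $C^{2,1}$ off the two curves and that their $r$-derivatives extend continuously to each side of each curve. The Dirac sources say that $\hat u_r$ jumps by $-2\kappa$ at $V_t$ and that $\hat v_r$ jumps by $-2\kappa$ at $U_t$. In \cite{DF} the solution is also required to stay in $\mathcal U$, which we do not need.

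\begin{thm}
\label{thm2}
If $(\hat u,\hat v,U,V)$ is a regular solution of \eqref{fbp} on $[0,T]$, then $(\hat u,\hat v)=(\bar u,\bar v)$ on $\R\times[0,T]$.
\end{thm}

Theorem \ref{thm2} is proved in Section \ref{sec:macro} from the same inequality as Theorem \ref{thm1}, so no separate comparison with barriers is needed. In Remark \ref{rem} we also characterize the limit at all times, whether or not a regular solution exists.

\section{A stability inequality}
\label{sec:stab}

{\bf The setup.}
Let $G_t(r)=(2\pi t)^{-1/2}e^{-r^2/2t}$ and $\Phi_t(r)=\int_{-\infty}^rG_t$. We denote convolution in space by $\star$, with $G_0\star w=w$. If there were no color changes, the limiting $a$-mass to the right of $r$ and $b$-mass to its left would be
\[
\alpha(r,t)=\int_r^\infty G_t\star u,\qquad
\beta(r,t)=\int_{-\infty}^r G_t\star v .
\]
The heat potential of a bounded Borel function $f$ on $\R\times[0,T]$ is
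\[
\Gamma f(r,t)=\int_0^t\!\!\int G_{t-s}(r-y)f(y,s)\,dy\,ds
=\mathbf E\int_0^t f(r+W_s,t-s)\,ds,
\]
where $\mathbf E$ is expectation over a standard Brownian motion $W$. For Borel functions $X,Y$ of time with values in $[-\infty,\infty]$, the function $h(r,t)=\kappa(\one_{r<Y_t}-\one_{r<X_t})$ has potential
\begin{equation}
\label{pot}
\Gamma h(r,t)=\kappa\int_0^t\big[\Phi_{t-s}(Y_s-r)-\Phi_{t-s}(X_s-r)\big]\,ds .
\end{equation}

\begin{definition}
A pair $(m,h)$ of bounded Borel functions on $\R\times[0,T]$ is \emph{admissible} if
\begin{equation}
\label{adm}
m\ge0,\qquad |h|\le\kappa,\qquad m\,(h+\kappa)=0 .
\end{equation}
Its \emph{error} is the function $e=m-\min(\alpha,\beta)-\Gamma h$.
\end{definition}

\begin{lemma}
\label{stab}
Let $(m,h)$ and $(m',h')$ be admissible, with errors $e$ and $e'$. Then at every point of $\R\times[0,T]$
\[
(\Gamma h-\Gamma h')^2\le 4\kappa\,\Gamma\big(|e|+|e'|\big).
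\]
\end{lemma}

\begin{proof}
Put $f=h-h'$. By \eqref{adm},
\[
f\,(m-m')=-(h+\kappa)\,m'-(h'+\kappa)\,m\le0 .
\]
Since $\Gamma f=(m-m')-(e-e')$ and $|f|\le2\kappa$, we get
\begin{equation}
\label{sign}
f\,\Gamma f\le2\kappa\big(|e|+|e'|\big).
\end{equation}
Fix $(r,t)$ and write $F_s=f(r+W_s,t-s)$. By the Markov property, the conditional expectation of $\int_s^tF_{s'}\,ds'$ given the path up to time $s$ is $\Gamma f(r+W_s,t-s)$. Jensen's inequality therefore gives
\[
\big(\Gamma f(r,t)\big)^2\le\mathbf E\Big[\Big(\int_0^tF_s\,ds\Big)^2\Big]
=2\,\mathbf E\int_0^tF_s\int_s^tF_{s'}\,ds'\,ds
=2\,\Gamma(f\,\Gamma f)(r,t).
\]
As $\Gamma$ preserves order, \eqref{sign} finishes the proof.
\end{proof}

\section{Microscopic estimates}
\label{sec:micro}

Let $X_t$ be the largest point in the support of $\mu^\eps_t$ and $Y_t$ the smallest point in the support of $\nu^\eps_t$. We put $X_t=-\infty$ or $Y_t=+\infty$ when the corresponding color is absent. Define
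\begin{align*}
A^\eps(r,t)&=\mu^\eps_t\big((r,\infty)\big),
& B^\eps(r,t)&=\nu^\eps_t\big((-\infty,r]\big),\\
m^\eps&=\min(A^\eps,B^\eps),
& h^\eps(r,t)&=\kappa\big(\one_{r<Y_t}-\one_{r<X_t}\big).
\end{align*}
If $m^\eps(r,t)>0$ then $Y_t\le r<X_t$, and so $h^\eps(r,t)=-\kappa$. Thus \emph{every realization of $(m^\eps,h^\eps)$ is admissible}, for every $T$. Its error $e^\eps$ is controlled by the following lemma.

\begin{lemma}
\label{duh}
For all $r\in\R$ and $t>0$, as $\eps\to0$,
\[
(A^\eps-\Gamma h^\eps)(r,t)\to\alpha(r,t),\qquad
(B^\eps-\Gamma h^\eps)(r,t)\to\beta(r,t)\qquad\text{in probability.}
\]
\end{lemma}

\begin{proof}
We work in macroscopic time, in which the clocks are Poisson processes $N^{\rm right}$, $N^{\rm left}$ of rate $\kappa/\eps$. Let $\chi_i(s)$ be the indicator that particle $i$ has color $a$ at time $s$. Let $\tau\ge0$ be the first time at which a color is absent, and put $\theta=\min(t,\tau)$.

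\emph{A variance estimate.} Given $\phi:\R\to[0,1]$, set $f_s(y)=\E\,\phi(y+S_{t-s})$ for $0\le s\le t$, where $S$ has the law of $y_1(\cdot)-y_1(0)$. The clocks and colors do not affect the walks. Hence $\zeta_i(s)=f_s(y_i(s))$ is a $[0,1]$-valued martingale in the filtration of the whole system, and its paths have finite variation. Almost surely no two of the walks and clocks jump together. The product rule for $\mu^\eps_s(f_s)=\eps\sum_i\chi_i(s)\zeta_i(s)$ gives
\begin{align*}
\mu^\eps_\theta(f_\theta)-\mu^\eps_0(f_0)
={}&\eps\sum_{i=1}^M\int_0^\theta\chi_i(s-)\,d\zeta_i(s)\\
&+\eps\int_0^\theta f_s(Y_{s-})\,dN^{\rm left}_s
-\eps\int_0^\theta f_s(X_{s-})\,dN^{\rm right}_s ,
\end{align*}
with integrals over $(0,\theta]$. Compensating the two Poisson processes we obtain
\begin{equation}
\label{mart}
\mu^\eps_\theta(f_\theta)=\mu^\eps_0(f_0)
+\kappa\int_0^\theta\big[f_s(Y_s)-f_s(X_s)\big]\,ds+Q^\eps ,
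\end{equation}
where $Q^\eps$ is the sum of $M+2$ martingale integrals. These are orthogonal, since they have finite variation and no common jumps. All integrands lie in $[0,1]$, so
\[
\E\big[(Q^\eps)^2\big]\le\eps^2\sum_{i=1}^M\E\big[(\zeta_i(t)-\zeta_i(0))^2\big]
+2\eps^2\,\frac{\kappa t}{\eps}\le\eps\,(\Mt+2\kappa t).
\]
The same identity and bound hold for $\nu^\eps$, with $X$ and $Y$ interchanged.

\emph{Both colors survive.} Take $\phi=1$. By \eqref{mart} and \eqref{init}, $\mu^\eps_\theta(\R)\to\int u>0$ and $\nu^\eps_\theta(\R)\to\int v>0$ in probability. On $\{\tau\le t\}$ one of these two masses is zero. Hence $\PP[\tau\le t]\to0$.

\emph{Conclusion.} Take $\phi=\one_{(r,\infty)}$, so that $\mu^\eps_t(f_t)=A^\eps(r,t)$, and let
\[
\rho_\eps(s)=\sup_y\big|f_s(y)-\Phi_{t-s}(y-r)\big|\le1 .
\]
For each $s<t$ we have $\rho_\eps(s)\to0$ by the central limit theorem, because distribution functions converge uniformly when their limit is continuous. On $\{\tau>t\}$, \eqref{mart} and \eqref{pot} give
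\[
\Big|(A^\eps-\Gamma h^\eps)(r,t)-\mu^\eps_0\big(\Phi_t(\cdot-r)\big)\Big|
\le\Mt\,\rho_\eps(0)+2\kappa\int_0^t\rho_\eps(s)\,ds+|Q^\eps| .
\]
The right side tends to $0$ in probability. By \eqref{init}, $\mu^\eps_0(\Phi_t(\cdot-r))$ tends in probability to $\int\Phi_t(y-r)u(y)\,dy=\alpha(r,t)$. This proves the first limit.

For the second, use the identity for $\nu^\eps$ with $1-\phi$ in place of $\phi$. Then $f_s$ becomes $1-f_s$, while $X$ and $Y$ are interchanged. The time integral in \eqref{mart} is therefore unchanged, and the initial term tends to $\int[1-\Phi_t(y-r)]v(y)\,dy=\beta(r,t)$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
\label{sec:proof}

{\bf Convergence of the masses.}
We have
\[
e^\eps=\min(A^\eps-\Gamma h^\eps,\,B^\eps-\Gamma h^\eps)-\min(\alpha,\beta),
\qquad |e^\eps(r,t)|\le\Mt+\kappa t .
\]
Lemma \ref{duh} and bounded convergence give $\E|e^\eps(r,t)|\to0$ for $t>0$. By Fubini's theorem and bounded convergence again,
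\begin{equation}
\label{small}
\E\,\Gamma|e^\eps|\to0\quad\text{pointwise.}
\end{equation}

The deterministic functions $\E h^\eps$ are bounded by $\kappa$. So along some sequence $\eps_n\to0$ they converge weak-$*$ in $L^\infty(\R\times[0,\infty))$ to a Borel function $\bar h$ with $|\bar h|\le\kappa$. For each $(r,t)$ the kernel of $\Gamma$ is integrable, and hence $\E\,\Gamma h^{\eps_n}\to\Gamma\bar h$ pointwise.

Let $(m,h)$ be any deterministic admissible pair on $\R\times[0,T]$, with error $e$. By Jensen's inequality and Lemma \ref{stab},
\[
\big(\Gamma h-\E\,\Gamma h^{\eps_n}\big)^2
\le\E\big[(\Gamma h-\Gamma h^{\eps_n})^2\big]
\le4\kappa\,\Gamma|e|+4\kappa\,\E\,\Gamma|e^{\eps_n}| .
\]
Letting $n\to\infty$ we find
\begin{equation}
\label{key}
(\Gamma h-\Gamma\bar h)^2\le4\kappa\,\Gamma|e|
\qquad\text{for every admissible pair }(m,h).
\end{equation}
In particular \eqref{key} holds for each realization of $(m^\eps,h^\eps)$, for every $\eps$ and $T$. By \eqref{small}, $\Gamma h^\eps(r,t)\to\Gamma\bar h(r,t)$ in mean square as $\eps\to0$, and not only along $\eps_n$. Lemma \ref{duh} now shows that, at every $(r,t)$ with $t>0$,
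\begin{equation}
\label{lim}
A^\eps\to\bar A:=\alpha+\Gamma\bar h,\qquad
B^\eps\to\bar B:=\beta+\Gamma\bar h\qquad\text{in probability.}
\end{equation}

\medskip
{\bf The densities.}
Fix $T$ and extend $\bar h$ by $0$ to negative times. For $t\le T$, $\Gamma\bar h$ is the convolution in $\R^2$ of $\bar h$ with $K(r,s)=G_s(r)\one_{0<s<T}$. Since $\int|G_s'|=\sqrt{2/(\pi s)}$, we have $\partial_rK\in L^1(\R^2)$. The convolution of an integrable function with a bounded one is continuous. By Fubini's theorem it follows that $\partial_r\Gamma\bar h$ exists and is continuous in $(r,t)$. It vanishes at $t=0$. As $T$ is arbitrary, the functions
\[
\bar u:=-\partial_r\bar A=G_t\star u-\partial_r\Gamma\bar h,\qquad
\bar v:=\partial_r\bar B=G_t\star v+\partial_r\Gamma\bar h
\]
are continuous on $\R\times[0,\infty)$ and have initial values $u,v$.

Fix $t>0$. By \eqref{lim}, for every bounded interval $I=(r,r']$,
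\begin{equation}
\label{int}
\mu^\eps_t(I)\to\int_I\bar u(\cdot,t),\qquad
\nu^\eps_t(I)\to\int_I\bar v(\cdot,t)\qquad\text{in probability.}
\end{equation}
Hence $\bar u,\bar v\ge0$. Their sum is $G_t\star(u+v)$, whose integral is $\Mt=\lim\eps M$. The mass of $\mu^\eps_t+\nu^\eps_t$ outside $(-\ell,\ell]$ therefore converges in probability to $\int_{|r|>\ell}(\bar u+\bar v)$, which is small for large $\ell$. On $(-\ell,\ell]$ a bounded continuous test function on $\R$ is a uniform limit of step functions, to which \eqref{int} applies. This proves weak convergence in probability. \qed

\section{Macroscopic identities}
\label{sec:macro}

Let $(\hat u,\hat v,U,V)$ be a regular solution of \eqref{fbp} on $[0,T]$, and put
\[
\hat A(r,t)=\int_r^\infty\hat u(\cdot,t),\qquad
\hat B(r,t)=\int_{-\infty}^r\hat v(\cdot,t),\qquad
\hat h(r,t)=\kappa\big(\one_{r<V_t}-\one_{r<U_t}\big).
\]
For these functions the limits of Lemma \ref{duh} become identities.

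\begin{lemma}
\label{exact}
On $\R\times[0,T]$ we have $\hat A=\alpha+\Gamma\hat h$ and $\hat B=\beta+\Gamma\hat h$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{thm2}.}
Let $\hat m=\min(\hat A,\hat B)\ge0$. If $\hat m(r,t)>0$ then $V_t<r<U_t$, and so $\hat h(r,t)=-\kappa$. By Lemma \ref{exact}, $(\hat m,\hat h)$ is thus an admissible pair with error zero. Inequality \eqref{key} gives $\Gamma\hat h=\Gamma\bar h$. Hence $\hat A=\bar A$ and $\hat B=\bar B$, and it remains to differentiate in $r$. \qed

\medskip
Lemma \ref{exact} is Duhamel's formula. To obtain it without any assumption at spatial infinity we use two classical facts about the equation $w_t=\frac12w_{rr}$. First, a continuous distributional solution in an open set is smooth. Second, a nonnegative continuous function $w$ on $\R\times[0,T)$ that solves the equation for $0<t<T$ satisfies $w(\cdot,t)=G_t\star w(\cdot,0)$. This is Widder's theorem \cite{W}, see also \cite[Chapter 7]{J}. By adding a constant, it extends to functions bounded below.

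\medskip
\noindent{\bf Proof of Lemma \ref{exact}.}
By \eqref{fbp}, $\hat u_r$ jumps by $-2\kappa$ at $V_t$ and by $2\kappa$ at $U_t$. Take $\psi\in C_c^\infty(\R\times(0,T))$. Integrate by parts in the three regions where $|r-V_t|>\eta$ and $|r-U_t|>\eta$, and let $\eta\to0$. The boundary terms containing $\hat u$ cancel by continuity, and those containing $\hat u_r$ leave the jumps:
\begin{equation}
\label{weak}
-\iint\hat u\,\big(\psi_t+\tfrac12\psi_{rr}\big)\,dr\,dt
=\kappa\int_0^T\big[\psi(V_t,t)-\psi(U_t,t)\big]\,dt .
\end{equation}
Since $G$ is the fundamental solution, \eqref{weak} also holds with $\hat u$ replaced by
\[
p(r,t)=\kappa\int_0^t\big[G_{t-s}(r-V_s)-G_{t-s}(r-U_s)\big]\,ds .
\]
The bound $0\le G_s\le(2\pi s)^{-1/2}$ shows that $p$ is continuous and that $|p|\le\kappa\sqrt{2t/\pi}$. So $\hat u-p$ is a continuous distributional solution of the heat equation, bounded below, with initial value $u$. The two facts above give $\hat u=G_t\star u+p$ for $t<T$, and by continuity for $t=T$. The jumps of $\hat v_r$ are opposite to those of $\hat u_r$, so the same argument gives $\hat v=G_t\star v-p$. Finally, by \eqref{pot},
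\[
\int_r^\infty p(\cdot,t)=\Gamma\hat h(r,t)=-\int_{-\infty}^rp(\cdot,t).
\]
Integrating the formulas for $\hat u$ and $\hat v$ proves the lemma. \qed

\begin{remark}
\label{rem}
The limit solves the reflection problem exactly, at all times. Indeed, let $\bar m=\min(\bar A,\bar B)\ge0$. Since $m^\eps(h^\eps+\kappa)=0$, \eqref{lim} gives for $t>0$
\[
0\le\bar m\,(\E h^\eps+\kappa)\le2\kappa\,\E|\bar m-m^\eps|\to0 ,
\]
and the convergence is bounded. Passing to the weak-$*$ limit along $\eps_n$ yields $\bar m(\bar h+\kappa)=0$ almost everywhere. After a change of $\bar h$ on a null set, $(\bar m,\bar h)$ is therefore admissible with error zero. By Lemma \ref{stab} all such pairs have the same potential, so this property determines $(\bar u,\bar v)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A}
R. Atar. A weak formulation of free boundary problems and its application to hydrodynamic limits of particle systems with selection. arXiv:2011.07535.

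\bibitem{AMW}
R. Atar, L. Mytnik and G. Wolansky. Trimmed branching random walk and a free obstacle problem. arXiv:2601.21054 (2026).

\bibitem{BBNP}
J. Berestycki, \'E. Brunet, J. Nolen and S. Penington. A free boundary problem arising from branching Brownian motion with selection. arXiv:2005.09384.

\bibitem{BBP}
J. Berestycki, \'E. Brunet and S. Penington. Global existence for a free boundary problem of Fisher--KPP type. \emph{Nonlinearity} {\bf 32} (2019), 3912--3939.

\bibitem{CDGP1}
G. Carinci, A. De Masi, C. Giardin\`a and E. Presutti. Hydrodynamic limit in a particle system with topological interactions. \emph{Arab. J. Math.} {\bf 3} (2014), 381--417.

\bibitem{CDGP2}
G. Carinci, A. De Masi, C. Giardin\`a and E. Presutti. \emph{Free Boundary Problems in PDEs and Particle Systems}. SpringerBriefs in Mathematical Physics {\bf 12}, Springer, 2016.

\bibitem{DF}
A. De Masi and P. A. Ferrari. Separation versus diffusion in a two species system. \emph{Braz. J. Probab. Stat.} {\bf 29} (2015), 387--412. arXiv:1412.4241.

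\bibitem{DFP}
A. De Masi, P. A. Ferrari and E. Presutti. Symmetric simple exclusion process with free boundaries. \emph{Probab. Theory Related Fields} {\bf 161} (2015), 155--193.

\bibitem{EKPPQ}
N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng and M. C. Quenez. Reflected solutions of backward SDE's, and related obstacle problems for PDE's. \emph{Ann. Probab.} {\bf 25} (1997), 702--737.

\bibitem{FP}
P. J. Fitzsimmons and J. Pitman. Kac's moment formula and the Feynman--Kac formula for additive functionals of a Markov process. \emph{Stochastic Process. Appl.} {\bf 79} (1999), 117--134.

\bibitem{J}
F. John. \emph{Partial Differential Equations}, 4th edition. Springer, 1982.

\bibitem{NP}
D. Nualart and E. Pardoux. White noise driven quasilinear SPDEs with reflection. \emph{Probab. Theory Related Fields} {\bf 93} (1992), 77--89.

\bibitem{W}
D. V. Widder. Positive temperatures on an infinite rod. \emph{Trans. Amer. Math. Soc.} {\bf 55} (1944), 85--95.

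\end{thebibliography}

\end{document}
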